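# A short proof of power growth for orthogonal polynomials with a weight bounded above and below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov proved that polynomials orthogonal on the unit circle with respect to a weight $1\le w\le T$ can grow like a power of the degree. We give a one-page proof, using an explicit weight that takes only the values $1$ and $T$. One argument covers every $T>1$ and every degree. For large $T$ it improves the exponent from $\frac12-CT^{-1/4}$ to $\frac12-T^{-1/3}$. In a separate section we show that the order $T^{-1/3}$ is optimal.

## 1. Introduction

Unless limits are shown, integrals are over the unit circle $\mathbb T$ with respect to $d\theta/2\pi$, where $z=e^{i\theta}$. We write $\widehat w(m)=\int z^{-m}w$. Let $\Phi_n(z,w)$ and $\varphi_n(z,w)$ be the monic orthogonal and the orthonormal polynomials of degree $n$ for the weight $w$. Put
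$$
M_n(T)=\sup_{1\le w\le T}\|\Phi_n(\cdot,w)\|_{L^\infty(\mathbb T)} .
$$

### Known results

Steklov conjectured that orthonormal polynomials stay bounded when the weight is bounded away from zero. Rakhmanov [7] disproved this, and Ambroladze [2] gave a counterexample with a continuous positive weight. Aptekarev, Denisov and Tulyakov [3] showed that, with no upper bound on the weight, the extremal size is of order $\sqrt n$.

For weights bounded on both sides, the best lower bound known to me is the main theorem of [4].

**Theorem A** (Denisov [4, Theorem 3.1]). *There are absolute constants $c,C>0$, and positive constants $c_1(\varepsilon)$ and $c_2(T)$, such that*
$$
M_n(1+\varepsilon)>c_1(\varepsilon)\,n^{c\varepsilon}\quad(0<\varepsilon\le1),
\qquad
M_n(T)>c_2(T)\,n^{\frac12-CT^{-1/4}}\quad(T>2).
$$

In the other direction, an argument of Nazarov [4, Section 2] gives $M_n(1+\varepsilon)\lesssim n^{C\varepsilon}$ and $M_n(T)\lesssim n^{1/2-c/T}$, with other absolute constants. Upper bounds for $A_2$ weights are proved in [1]. A construction of Denisov and Rush [5] has explicit asymptotics for the Schur parameters, but gives logarithmic growth.

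The only proof of Theorem A that I know is the original one. It prescribes a polynomial and a Carathéodory function, builds a measure by concatenating their Schur parameters as in [3], and then corrects the weight by a localization principle. Small and large $T$ need separate constructions, and each needs an appendix of estimates for Fejér or Jackson means of fractional powers.

### What is new

Given $T>1$, define $\delta\in(0,\frac\pi2)$ and $a\in(0,\frac12)$ by
$$
\tan\delta-\delta=\frac{\pi}{T-1},\qquad a=\frac12-\frac\delta\pi. \tag{1}
$$
There is exactly one such $\delta$, because $\tan\delta-\delta$ increases from $0$ to $\infty$.

**Theorem 1.** *Let $T>1$ and $n\ge1$. For $0\le\theta<2\pi$ put*
$$
w(\theta)=\begin{cases}T&\text{if }\ \sin\big((n+\tfrac12)\theta\big)<-\cos\delta,\\ 1&\text{otherwise.}\end{cases}
$$
*Then*
$$
\Phi_n(1,w)>\frac{n^{a}}{2T}.
$$
*Moreover, $a>\varepsilon/20$ if $T=1+\varepsilon\le2$, and $a>\frac12-T^{-1/3}$ if $T\ge2$.*

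Since $T^{-1/3}<T^{-1/4}$, this contains both parts of Theorem A, with explicit constants.

The idea is that $\widehat w(1),\dots,\widehat w(n)$ are all negative. This forces the coefficients of $\Phi_n$ to be nonnegative. The orthogonality relations then give an inequality involving the Hilbert matrix, which we test against an eigenvector of that matrix. The only computations are a geometric sum and Euler's beta integral.

**Section 2 is the entire proof.** Sections 3 and 4 are complements and are not used in it. They give a single weight that works for infinitely many degrees, and an upper bound showing that the order $T^{-1/3}$ is optimal.

Several ingredients are classical. Rakhmanov [7] added equally spaced point masses to a measure, and our weight adds equally spaced arcs. Their centres follow the pattern $\pm(l-\frac14)$ of the standard extremal example for Kadec's $\frac14$-theorem (see [10]). Step 2 below is the usual positivity property of Stieltjes matrices. For the eigenvectors of the Hilbert matrix see Rosenblum [8]; we verify the one identity we need.

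## 2. Proof of Theorem 1

Put
$$
N=n+\tfrac12,\qquad \lambda=\frac{T-1}{\pi},\qquad d=1+\lambda\delta,\qquad \sigma=\frac{\sin\pi a}{\pi}=\frac{\cos\delta}{\pi}.
$$
Then $d<T$ and $\sigma<a$. The first equation in (1) says that $d=\lambda\tan\delta$.

### Step 1. The Fourier coefficients of $w$

The set where $w=T$ consists of $n$ disjoint intervals of length $2\delta/N$, with centres $\theta_l=2\pi(l-\frac14)/N$ for $l=1,\dots,n$. The centres are equally spaced and symmetric about $\pi$. Since $n/N=1-\frac1{2N}$, summing a geometric progression gives
$$
\sum_{l=1}^n e^{-im\theta_l}
=(-1)^m\frac{\sin\frac{\pi mn}{N}}{\sin\frac{\pi m}{N}}
=-\frac{\sin\frac{\pi m}{2N}}{\sin\frac{\pi m}{N}}
=-\frac1{2\cos\frac{\pi m}{2N}}\qquad(0<|m|\le n).
$$
Also $\widehat w(0)=1+\lambda\delta n/N=d-\frac{\lambda\delta}{2N}$. Therefore, for $|m|\le n$,
$$
\widehat w(m)=d\,\mathbf 1_{m=0}-b_m,\qquad
b_m=b_{-m}=\frac{\sin(m\delta/N)}{m}\cdot\frac{\lambda}{2\cos\frac{\pi m}{2N}},
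$$
where the first fraction means $\delta/N$ when $m=0$.

By concavity of the sine on $[0,\delta]$, that fraction is at least $(\sin\delta)/N$. Moreover,
$$
0<\cos\frac{\pi m}{2N}=\sin\frac{\pi(N-m)}{2N}\le\frac{\pi(N-m)}{2N}.
$$
Hence
$$
b_m\ \ge\ \frac{\lambda\sin\delta}{\pi(N-m)}=\frac{d\,\sigma}{N-m}>0\qquad(|m|\le n). \tag{2}
$$

### Step 2. The coefficients of $\Phi_n$

The polynomial $\Phi_n=\sum_{k=0}^nc_kz^k$ is the unique monic polynomial of degree $n$ that minimizes
$$
\int\Big|\sum_kc_kz^k\Big|^2w=d\sum_k|c_k|^2-\sum_{j,k}b_{j-k}\,c_k\overline{c_j}.
$$
Since every $b_m$ is positive, replacing each $c_k$ by $|c_k|$ does not increase the right side. By uniqueness, $c_k\ge0$ for all $k$.

Let $\kappa=\int|\Phi_n|^2w$. Then $\kappa\ge\int|\Phi_n|^2\ge1$, and the orthogonality relations read
$$
d\,c_j-\sum_{k=0}^nb_{j-k}\,c_k=\kappa\,\mathbf 1_{j=n}\qquad(0\le j\le n).
$$
Put $u_k=c_k+c_{n-k}\ge0$, so that $\sum_{k=0}^nu_k=2\Phi_n(1)$. In relation $j$ replace the summation index $k$ by $n-k$, and add relation $n-j$. This gives
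$$
d\,u_j-\sum_{k=0}^nb_{n-j-k}\,u_k=\kappa\,(\mathbf 1_{j=0}+\mathbf 1_{j=n}).
$$
By (2) and $a<\frac12$,
$$
b_{n-j-k}\ge \frac{d\,\sigma}{j+k+\frac12}\ge \frac{d\,\sigma}{j+k+1-a}.
$$
Dividing by $d<T$, we obtain
$$
u_j-\sigma\sum_{k=0}^n\frac{u_k}{j+k+1-a}\ \ge\ \frac1T\,\mathbf 1_{j=0}\qquad(0\le j\le n). \tag{3}
$$

### Step 3. Testing against an eigenvector

Write $(1-t)^{a-1}=\sum_{j\ge0}v_jt^j$. Then $v_0=1$, and for $j\ge1$,
$$
0<v_j=\prod_{i=1}^j\Big(1-\frac ai\Big)\le e^{-a(1+\frac12+\dots+\frac1j)}\le j^{-a}.
$$
The beta integral and the formula $\Gamma(a)\Gamma(1-a)=1/\sigma$ give, for every $k\ge0$,
$$
\sum_{j=0}^\infty\frac{v_j}{j+k+1-a}
=\int_0^1t^{k-a}(1-t)^{a-1}\,dt
=\frac{\Gamma(a)\,\Gamma(k+1-a)}{k!}=\frac{v_k}{\sigma}. \tag{4}
$$
Multiply (3) by $v_j$ and sum over $0\le j\le n$. By (4), only the tail of the series remains:
$$
\frac1T\le\sum_{k=0}^nu_k\Big(v_k-\sigma\sum_{j=0}^n\frac{v_j}{j+k+1-a}\Big)
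=\sigma\sum_{k=0}^nu_k\sum_{j>n}\frac{v_j}{j+k+1-a}.
$$
The last inner sum is at most $\sum_{j>n}j^{-1-a}\le n^{-a}/a$. Since $\sigma<a$, we conclude that
$$
\frac1T<2\,\Phi_n(1)\,n^{-a},
$$
which is the asserted bound.

### The size of $a$

Let $T=1+\varepsilon\le2$. Then $\cot\pi a=\tan\delta=\delta+\frac\pi\varepsilon<\frac{3\pi}{2\varepsilon}$. Since $\arctan x\ge\pi x/4$ on $[0,1]$, we get $\pi a>\arctan\frac{2\varepsilon}{3\pi}\ge\frac\varepsilon6$. Hence $a>\varepsilon/20$.

Let $T\ge2$. Then $\delta^3/3\le\tan\delta-\delta\le2\pi/T$. Hence $(\delta/\pi)^3\le6/(\pi^2T)<1/T$, that is, $a>\frac12-T^{-1/3}$. $\qquad\blacksquare$

## 3. Complement: one weight for infinitely many degrees

As in Denisov's proof of Theorem A, the weight in Theorem 1 depends on $n$. In [4, Theorem 3.2] such weights are glued into a single weight, with growth $n^{c\varepsilon}$ or $n^{1/2-CT^{-1/6}}$ along a subsequence. The same gluing, based on the localization idea of [3], gives the following stronger statement.

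**Corollary 2.** *For every $T>1$ there is a weight $w$ with values in $\{1,T\}$ such that*
$$
\|\varphi_n(\cdot,w)\|_\infty\ge\frac{n^a}{4T^{5/2}(\log_2n)^2}\qquad(n=2,4,8,\dots).
$$

We use the following bounds, valid whenever $1\le w\le T$:
$$
\int|\varphi_n|^2\le1,\qquad\int|\Phi_n|^2\le T,\qquad|\Phi_n|\le\sqrt T\,|\varphi_n|. \tag{5}
$$
They follow from $w\ge1$ and $\int|\Phi_n|^2w\le\int|z^n|^2w\le T$.

We also use the Christoffel–Darboux formula [9, Theorem 2.2.7]:
$$
K(z):=\sum_{j<n}\varphi_j(z)\overline{\varphi_j(\zeta)}
=\frac{\varphi_n^*(z)\overline{\varphi_n^*(\zeta)}-\varphi_n(z)\overline{\varphi_n(\zeta)}}{1-z\bar\zeta},
\qquad\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}.
$$

*Proof.* Choose $\zeta_k\in\mathbb T$, $k\ge1$, so that the arcs $I_k=\{z\in\mathbb T:|z-\zeta_k|<k^{-2}\}$ are disjoint. This is possible because their total length is at most $\pi\sum k^{-2}<2\pi$. Let $w_k$ be the weight of Theorem 1 for $n=2^k$, rotated so that $1$ moves to $\zeta_k$. Set $w=w_k$ on each $I_k$, and $w=1$ elsewhere.

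Fix $k$, and put $n=2^k$, $\zeta=\zeta_k$ and $\widetilde\Phi=\Phi_n(\cdot,w_k)$. Let $\Phi_n$, $\varphi_n$ and $K$ refer to $w$. Both $\widetilde\Phi-\Phi_n$ and $K$ have degree less than $n$. So the reproducing property of $K$ and orthogonality give
$$
\widetilde\Phi(\zeta)-\Phi_n(\zeta)=\int(\widetilde\Phi-\Phi_n)\overline K\,w=\int\widetilde\Phi\,\overline K\,(w-w_k).
$$
The last integrand vanishes on $I_k$. Off $I_k$ we have $|K(z)|\le2k^2|\varphi_n(z)|\,|\varphi_n(\zeta)|$. By Theorem 1, Cauchy–Schwarz and (5),
$$
\frac{n^a}{2T}\le|\widetilde\Phi(\zeta)|\le\sqrt T\,\big(1+2(T-1)k^2\big)|\varphi_n(\zeta)|\le2T^{3/2}k^2|\varphi_n(\zeta)|.\qquad\blacksquare
$$

## 4. Complement: the order $T^{-1/3}$ is optimal

**Theorem 3.** *For all $T>1$ and $n\ge1$,*
$$
M_n(T)\le12\,T\,n^{\frac12-\frac1{96}T^{-1/3}}.
$$

Together with Theorem 1, this shows that for large $T$ the growth exponent falls short of $\frac12$ by a quantity of exact order $T^{-1/3}$. This closes the gap between $T^{-1/4}$ and $T^{-1}$ left in [4]. I do not claim that the number $a$ in (1) is the exact exponent.

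Fix a weight $1\le w\le T$ and write $\langle f,g\rangle=\int f\bar g\,w$.

**Lemma 4.** *If $Q$ is a polynomial of degree at most $M$, where $M\ge1$, then*
$$
|\operatorname{Im}\langle Q,zQ'\rangle|\le3T^{1/3}M\,\langle Q,Q\rangle.
$$

*Proof.* Put $s=T^{1/3}M$. Write $Q(e^{i\theta})=p(\theta)+iq(\theta)$ with $p,q$ real. Then $\operatorname{Im}(Q\,\overline{zQ'})=pp'+qq'$. So it suffices to prove $\int|pp'|\,w\le3s\int p^2w$ for every real trigonometric polynomial $p$ of degree at most $M$.

Let $U=\{s|p|<|p'|\}$ and
$$
\Psi=\max\{-(p')^2,\ \min\{spp',\,(p')^2\}\}.
$$
This function is periodic and Lipschitz. It equals $spp'$ on $U$ and $\pm(p')^2$ off $U$. Hence $\Psi'\ge s(p')^2\mathbf 1_U-2|p'p''|$ almost everywhere. Integrating, and using Cauchy–Schwarz and Parseval, we get
$$
s\int_U(p')^2\le2\int|p'p''|\le2M^3\int p^2.
$$
Therefore
$$
\int_U|pp'|\,w\le\frac Ts\int_U(p')^2\le2s\int p^2\le 2s\int p^2w.
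$$
Off $U$ we have $|pp'|\le sp^2$. Adding the two contributions proves the lemma. $\blacksquare$

*Proof of Theorem 3.* Let $P=\varphi_n=\sum_jp_jz^j$, $D=zP'/n$ and $L=\lfloor\sqrt n\rfloor$. For $\zeta\in\mathbb T$ define
$$
h(z)=L^{-1/2}\sum_{j=0}^{L-1}(\bar\zeta z)^j,\qquad Q=hP,\qquad
F(\zeta)=\sum_{k=0}^{L-1}\Big(1-\frac kL\Big)\langle P,z^kP\rangle\,\zeta^k.
$$
On $\mathbb T$ we have $|h|^2=\sum_{|k|<L}(1-|k|/L)(\bar\zeta z)^k$. Hence
$$
\langle Q,Q\rangle=2\operatorname{Re}F(\zeta)-1,\qquad
\langle Q,hD\rangle=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)\langle P,z^kD\rangle\,\zeta^k. \tag{6}
$$

We claim that
$$
\big|\langle P,z^kD\rangle-\mathbf 1_{k\ge0}\langle P,z^kP\rangle\big|\le\sqrt T\,|k|/n\qquad(|k|<L). \tag{7}
$$
Recall that $P$ is orthogonal to $1,\dots,z^{n-1}$.

- If $k\ge0$, only the terms of $D-P=\sum(j/n-1)p_jz^j$ with $j\ge n-k$ contribute.
- If $k<0$, only the terms of $D=\sum(j/n)p_jz^j$ with $j<|k|$ contribute.

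In both cases the contributing coefficients have modulus at most $|k||p_j|/n$. Since $\sum|p_j|^2\le1$, Cauchy–Schwarz gives (7).

Now $zQ'/n=hD+zh'P/n$, and $|hh'|\le L^2\le n$ on $\mathbb T$. So (6) and (7) give
$$
\Big|\frac1n\langle Q,zQ'\rangle-F(\zeta)\Big|\le\sqrt T+1.
$$
Apply Lemma 4 with $M=2n$, and use (6). We find that the polynomial $G=F+T$ satisfies
$$
\operatorname{Re}G>0,\qquad|\operatorname{Im}G|\le12\,T^{1/3}\operatorname{Re}G
$$
on $\mathbb T$. By the maximum principle the same holds in the disc.

Let $\gamma=\frac2\pi\arctan(12T^{1/3})$. Then $G^{1/\gamma}$ has nonnegative real part in the disc, and $G(0)=1+T\le2T$. The Schwarz lemma gives
$$
|G(z)|\le2T\Big(\frac{1+|z|}{1-|z|}\Big)^\gamma\qquad(|z|<1).
$$
Take $r=L/(L+1)$. Since $\deg G<L$,
$$
\max_{\mathbb T}|G|\le r^{-L}\max_{|z|=r}|G|\le6e\,T\,L^\gamma.
$$
The polynomial $Q$ has at most $2n$ coefficients, so
$$
L\,|P(\zeta)|^2=|Q(\zeta)|^2\le2n\langle Q,Q\rangle\le4n|G(\zeta)|\le24e\,T\,nL^\gamma.
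$$
Using $L\ge\sqrt n/2$, $48e<144$ and (5), we obtain $|\Phi_n(\zeta)|\le12\,T\,n^{\frac12-\frac{1-\gamma}4}$. Finally,
$$
1-\gamma=\frac2\pi\arctan\frac1{12T^{1/3}}\ge\frac1{24\,T^{1/3}}.\qquad\blacksquare
$$

**Remark.** Negative Fourier moments are also used, for a different weight and a different purpose, in recent work of Xu [6].
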